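# ALGEBRAIC COHOMOLOGY OF THE MODULI SPACES OF SEMISTABLE PRINCIPAL BUNDLES ON A CURVE

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $M$ be the moduli space of semistable $G$-bundles of given degree on a smooth projective curve, where $G$ is semisimple of rank $r$. We determine the algebraic part of the intersection cohomology of $M$ from the algebraic cohomology of the $r$-th power of the Jacobian, for every group, every degree and every characteristic. Over $\mathbb C$ we also determine the span of the fundamental classes in ordinary homology. The case of $PGL_2$ and odd degree, over $\mathbb C$, is the theorem of Balaji, King and Newstead.

*2020 Mathematics Subject Classification.* Primary: 14H60, 14D20. Secondary: 14C25, 14C30, 14F43.

## 1. Introduction

Fix an algebraically closed field $k$ and a smooth projective curve $C$ over $k$ of genus $g\ge2$, with Jacobian $J$. Fix also a connected semisimple group $G$ of rank $r$ and a degree $d\in\pi_1(G)$. Let $\mathcal M$ be the stack of semistable $G$-bundles of degree $d$, and $p:\mathcal M\to M$ the map to the moduli space, an irreducible projective variety of dimension $n=(g-1)\dim G$. Cohomology has coefficients in $K=\overline{\mathbb Q}_\ell$ with $\ell\ne\operatorname{char}k$, or in $K=\mathbb Q$ if $k=\mathbb C$. Tate twists are suppressed.

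For $X$ smooth and projective, write $H_A^i(X)\subseteq H^{2i}(X)$ for the $K$-span of the cycle classes, and $P_A(X;t)=\sum\dim H^i_A(X)t^i$. Balaji, King and Newstead [BKN] treated the complex moduli space $\mathcal N$ of rank 2 bundles with fixed determinant of odd degree. They proved that
$$P_A(\mathcal N;t)=\frac{P_A(J;t^3)-t^gP_A(J;t)}{(1-t)(1-t^2)},\tag{1.1}$$
and that $H_A^*(\mathcal N)$ is generated by two tautological classes and the image of $H_A^*(J)$. Our aim is to remove the restrictions on the group, the degree and the field.

In general $M$ is singular, and we use intersection cohomology. Normalise the intersection complex $IC$ to be $K$ on the smooth locus, so that it has perverse degree $n$. Choose an alteration $\rho:X\to M$ with $X$ smooth, projective and irreducible. By the decomposition theorem [BBD], there is a unique morphism $\pi:{}^p\tau_{\le n}R\rho_*K\to IC$ with $\pi(1)=1$, and the cohomology $PH^*(X)$ of its source is a subspace of $H^*(X)$. Put
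$$IH_A^i(M)=\pi\bigl(H_A^i(X)\cap PH^{2i}(X)\bigr)\subseteq IH^{2i}(M),\qquad IP_A(M;t)=\sum_i\dim IH_A^i(M)\,t^i.$$
We shall see that the choice of $X$ does not matter.

Let $c_1,\dots,c_r$ be generators of $H^*(BG;\mathbb Q)$, of degrees $2k_j$, each coming from a simple factor. On $C\times\mathcal M$, the Künneth components of $c_j$ give classes $a_j$ and $f_j$ of degrees $2k_j$ and $2k_j-2$, and a map $H^1(C)\to H^{2k_j-1}(\mathcal M)$. Since $H^*(J)=\Lambda^*H^1(C)$, we obtain a ring homomorphism
$$\nu:K[a_j,f_j]\otimes H^*(J^r)\longrightarrow H^*(\mathcal M).\tag{1.2}$$
If $\eta$ is an ample class on $M$, we show in §2 that there is a canonical identification
$$IH^*(M)=\bigoplus_{j\le n}K[\eta]\cdot\ker\bigl(\eta^{\,n-j+1}\,|\,H^j(\mathcal M)\bigr)\subseteq H^*(\mathcal M).\tag{1.3}$$

The role of $P_A(J;t)$ is taken by
$$A(x_1,\dots,x_r)=\sum\dim\Bigl(H_A^*(J^r)\cap\bigl(H^{i_1}(J)\otimes\dots\otimes H^{i_r}(J)\bigr)\Bigr)x_1^{i_1}\cdots x_r^{i_r}.$$
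Choose a maximal torus $T$, with Weyl group $W$, and a set of positive roots. Let $\mathcal L$ be the set of Levi subgroups $L\supseteq T$, including $G$, for which $d$ is the image of a torsion element $d_L\in\pi_1(L)$. This element is unique. Write $W_L$ and $\Delta_L$ for the Weyl group and simple roots of $L$. Consider the triples $(L,w,I)$ with $L\in\mathcal L$, $w\in W$, $I\subseteq\Delta_L$, $w\Delta_L=\Delta_L$ and $wI=I$. Each has the following invariants.

- $\mu_w(L)=\sum(-1)^l$, summed over the chains $L=L_0\subsetneq\dots\subsetneq L_l=G$ of $w$-stable Levi subgroups.
- $n_I$ is the number of positive roots of $G$ outside the span of $I$.
- $m_j$ and $\epsilon_j$ $(1\le j\le r)$ are the degrees and eigenvalues of homogeneous $w$-eigenvectors which generate $(\operatorname{Sym}X^*(T)_{\mathbb C})^{W_I}$.
- For a $w$-orbit $O\subseteq\Delta_L\setminus I$, we put $h_O=\sum\langle\beta,\alpha^\vee\rangle$, summed over $\alpha\in O$ and the positive roots $\beta$ of $L$ outside the span of $I$.
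- $x_O\in(0,1]$ is congruent modulo $\mathbb Z$ to $\langle\varpi_\alpha,d_L\rangle$, where $\varpi_\alpha$ is the fundamental weight of $L$ belonging to any $\alpha\in O$.

**Theorem 1.**
$$IP_A(M;t)=\sum_{(L,w,I)}\frac{|W_L|}{|W|}\,\mu_w(L)\,\frac{(t^{n_I}\det w)^{g-1}\,A\bigl(\epsilon_1t^{m_1-\frac12},\dots,\epsilon_rt^{m_r-\frac12}\bigr)}{\prod_j(1-\epsilon_jt^{m_j})\prod_{m_j>1}(1-\epsilon_jt^{m_j-1})}\prod_O\frac{t^{h_Ox_O}}{t^{h_O}-1}.$$

**Theorem 2.**
$$IH_A^*(M)=IH^*(M)\cap\nu\bigl(K[a_j,f_j]\otimes H_A^*(J^r)\bigr).$$

**Theorem 3.** *Let $k=\mathbb C$. The span $H^A_i(M)\subseteq H_{2i}(M;\mathbb Q)$ of the fundamental classes of subvarieties is the image of $IH_A^{n-i}(M)$. For $G=SL_2$,*
$$\sum_i\dim H_i^A(M)\,t^i=\frac{Q(t^3)-t^{g+1}Q(t)}{(1-t)(1-t^2)}+\frac{1-t^{g+1}}{1-t},$$
*where $Q$ is the Hilbert series of the ideal of $H_A^*(J)$ generated by the theta class $\theta$.*

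Over $\mathbb C$, the moduli space for $PGL_{r+1}$ is the quotient of a moduli space of vector bundles with fixed determinant by a finite group which acts trivially on intersection cohomology [Kir]. So Theorems 1 and 2 cover vector bundles of every rank and degree. For $PGL_2$ and odd degree the sum has two terms, and we recover (1.1) and the second theorem of [BKN]. For $SL_2$ we get the right side of (1.1) when $g$ is even, and that expression minus $t^{g-1}P_A(J;t)/(1+t)$ when $g$ is odd.

If $A$ is replaced by $\prod(1+x_j)^{2g}$, the sum in Theorem 1 gives $\sum\dim IH^j(M)t^{j/2}$. In particular the intersection Betti numbers are the same in all characteristics, however small.

For vector bundles of coprime rank and degree, the results of [BKN] have been extended by del Baño [dB] and Arapura [Ar], and refined to Chow motives in [dB] and by Fu, Hoskins and Pepin Lehalleur [FHP]. For the singular complex moduli spaces, the closest work is that of Kirwan [Kir], Mozgovoy and Reineke [MoR], and Bu, Davison, Ibáñez Núñez, Kinjo and Pădurariu [BDIKP]. These papers describe Betti numbers or Hodge structures, and the identity of Hodge structures in §5 is an inverted form of the integrality theorem of [BDIKP]. What we add is the determination of the algebraic classes on every curve, without assuming the Hodge conjecture, and the passage to arbitrary characteristic.

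Several ideas are borrowed. Smallness of approximations to a stack comes from [MeR] and [MoR]. Kiem [Kie] embedded intersection cohomology in equivariant cohomology over $\mathbb C$. De Cataldo and Migliorini [CM] read the perverse filtration from an ample class, and Heinloth and Schmitt [HS] used flags and specialisation to study the stack of all bundles. The ordinary homology for $SL_2$ was studied in [CLM].

Theorem 3 is less complete than the other two. It is proved only over $\mathbb C$, and although Proposition 8.2 describes $H^A_*(M)$ for every $G$, we have no closed formula for its dimension in general.

In §2 we prove (1.3), and in §3 we show that it is independent of the curve and the field. Theorem 2 is proved in §4. In §5 we express intersection cohomology through chains of Levi subgroups, and in §6 we deduce Theorem 1. Particular curves are discussed in §7, and Theorem 3 is proved in §8.

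## 2. The lowest perverse degree.

We use the construction of $M$ in the following form. There is a smooth irreducible variety $R$ with an action of $H=GL_N$ such that $\mathcal M=[R/H]$, and $q:R\to M$ is a good quotient with $M$ projective. In characteristic zero this is [Ra]. In general the quotient is constructed in [GLSS], and it is projective by the semistable reduction theorem of [He]. For later use, we allow $G$ to be reductive in this section when $k=\mathbb C$. Then $n=(g-1)\dim G$ is the dimension of $\mathcal M$.

Given $x\in M$, choose $y$ in the closed orbit over $x$, and let $E$ be the corresponding bundle. The reduced stabiliser of $y$ is reductive. Let $S$ be a maximal torus in it. It acts on a fibre $\mathfrak g$ of $\operatorname{ad}E$, and we put $s=\dim S$ and $b=\dim\mathfrak g^S$.

**Lemma 2.1.** *Every irreducible closed subset $V\subseteq M$ has a dense set of points $x$ for which*
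$$\dim V\le(g-1)b+s,\qquad \dim p^{-1}(x)\le\tfrac12(g-1)(\dim G-b)-s.$$

*Proof.* The action of $S$ on $E$ gives an embedding $S\subseteq G$, up to conjugacy, and a reduction of $E$ to the centraliser $L$ of $S$. Apply semistability to two opposite parabolics with Levi factor $L$. We find that every character of $L$ trivial on the centre of $G$ has degree zero. Hence the $S$-weight subbundles of $\operatorname{ad}E$ have degree zero. By Riemann–Roch,
$$T_yR-\operatorname{Lie}H=H^1(\operatorname{ad}E)-H^0(\operatorname{ad}E)=(g-1)\mathfrak g\tag{2.1}$$
as virtual $S$-modules.

Let $R'$ be the component of $R^S$ through $y$. By (2.1), $\dim R'-\dim Z_H(S)=(g-1)b$. The stabiliser of $y$ in $Z_H(S)$ has dimension $s$, so $\dim q(R')\le(g-1)b+s$. Only finitely many pairs $(S,R')$ occur up to conjugacy, so one of them occurs for a dense set of $x\in V$. This gives the first inequality.

By the Hilbert–Mumford criterion, $q^{-1}(x)$ is the union of the sets $H\cdot R_\lambda$, where $\lambda$ is a cocharacter of $S$ and $R_\lambda=\{y':\lim_{z\to0}\lambda(z)y'=y\}$. Embedding an invariant affine neighbourhood of $y$ in a representation of $S$ shows that there are finitely many distinct $R_\lambda$, and that $\dim R_\lambda\le\dim(T_yR)^{\lambda>0}$. The set $R_\lambda$ is stable under $S$ and under the unipotent group with Lie algebra $(\operatorname{Lie}H)^{\lambda>0}$. So (2.1) gives
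$$\dim H\cdot R_\lambda-\dim H\le(g-1)\dim\mathfrak g^{\lambda>0}-s.$$
The nonzero weights of $\mathfrak g$ come in opposite pairs, and the second inequality follows. ∎

**Lemma 2.2.** *For every $m$ there are an iterated projective bundle $\mathcal F\to\mathcal M$ of relative dimension $e>m$ and an open substack $\mathcal Y\subseteq\mathcal F$, with complement of codimension greater than $m$, such that $\mathcal Y$ has finite diagonal and projective coarse space $Y$.*

*Proof.* Embed $H$ in $SL_{N+1}$. Let $\mathbb P$ be the projective space of $(N+1)\times(N+m+1)$ matrices, and put $F=H/B\times\mathbb P$, where $B$ is a Borel subgroup with maximal torus $T_H$. Take $\mathcal F=[(R\times F)/H]$.

Only finitely many nontrivial subtori of $T_H$ occur as identity components of reduced $T_H$-stabilisers on $R\times F$. Choose an ample weight $\chi$ for $H/B$, no Weyl conjugate of which vanishes on any of them. Linearise by $\mathcal O(\chi)\boxtimes\mathcal O(c)$ with $c\gg0$. Each of these subtori then acts nontrivially on the line over each of its fixed points, so no semistable point is fixed by a nontrivial torus. Closed orbits have reductive stabilisers, so every semistable point is stable.

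Let $\mathcal Y$ be the semistable locus, relative to $M$. Its geometric quotient is projective over $M$. Matrices of full rank are stable in $\mathbb P$, so for $c\gg0$ their preimage lies in $\mathcal Y$ ([MFK] Prop. 2.18). The other matrices have codimension $m+1$. ∎

Fix $m>2n+2$, and let $f:Y\to M$ be the projection. The variety $Y$ is rationally smooth and has the cohomology of $\mathcal Y$ ([Ol] §5). The direct image of $K$ from $\mathcal F$ to $M$ is a sum of $Rp_*K$ and shifts $Rp_*K[-2i]$ with $i>0$. It maps to $Rf_*K$ with cone in ordinary, and hence perverse, degrees greater than $2m$.

**Proposition 2.3.** *The complex $Rp_*K$ lies in perverse degrees at least $n+\dim Z(G)$. If $G$ is semisimple, then*
$${}^p\tau_{\le n}Rp_*K={}^p\tau_{\le n}Rf_*K=IC.$$
*The resulting map identifies $IH^*(M)$ with the subspace (1.3), and $\eta^{n-j}$ is injective on $H^j(\mathcal M)$ for $j\le n$.*

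*Proof.* Apply the decomposition theorem to $f$, and consider a simple summand with support $V$ and perverse degree $c$. By duality there is one with support $V$ and perverse degree $2(n+e)-c$. Its stalk at a general $x\in V$ contributes to the cohomology of $f^{-1}(x)$. Therefore
$$2(n+e)-c-\dim V\le2\bigl(e+\dim p^{-1}(x)\bigr).$$
Lemma 2.1 gives $c\ge n+s\ge n+\dim Z(G)$.

If $c=n$, then $s=0$, so $q^{-1}(x)$ is one orbit and $\dim V\ge n$. Thus $V=M$. The general fibre of $f$ is connected, so the summand is $IC$ and occurs once. The comparison above transfers these conclusions to $Rp_*K$. As $IC$ is a summand of $Rf_*K$, the map $IH^*(M)\to H^*(\mathcal M)$ is injective.

By the Hard Lefschetz Theorem [BBD], $\eta^{c-j}$ is injective on the degree $j$ cohomology of a summand of perverse degree $c\ge j$. So, for $j\le n$, the map $\eta^{n-j}$ is injective on $H^j(Y)$, and the kernel of $\eta^{n-j+1}$ is the primitive part of $IH^j(M)$. Since $IH^j(M)\subseteq H^j(\mathcal M)\subseteq H^j(Y)$, the same holds on $H^j(\mathcal M)$. Now (1.3) is the Lefschetz decomposition. ∎

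## 3. Changing the curve.

We need two facts about the stack $\operatorname{Bun}_L^\delta$ of all bundles of degree $\delta$ for a connected reductive group $L$.

(a) Its cohomology is the free graded commutative algebra on the positive degree Künneth components of the generators of $H^*(BL)$. This is [AB] over $\mathbb C$; see [HS] and [FYZ] §4 for arbitrary $k$. Over $\mathbb C$ the Harder–Narasimhan stratification is perfect, so restriction to the semistable locus is surjective [AB].

(b) The Harder–Narasimhan stratification exists for a family of curves. Each unstable stratum is universally homeomorphic to the stack of those $P$-bundles, for a proper parabolic $P$, whose Levi quotient is semistable of a given degree ([Be] §7). This stack is a tower of affine bundle stacks over the semistable stack of the Levi quotient. Finitely many strata have codimension below any given bound.

The group $Sp=Sp(H^1(C))$ acts on the source of $\nu$, fixing the $a_j$ and $f_j$.

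**Proposition 3.1.** *The map $\nu$ is surjective, and the subspaces $\ker\nu$ and $\nu^{-1}(IH^*(M))$ are $Sp$-stable. They are independent of $C$ and $k$: for two curves of genus $g$, they are matched by every symplectic isomorphism between the groups $H^1$.*

*Proof.* We may use $\ell$-adic coefficients. Let $\mathcal O$ be the Witt ring of $k$, or $k[[z]]$ in characteristic zero. The moduli stack of curves is smooth over $\mathbb Z$. Avoiding countably many proper closed subsets, we may therefore lift $C$ to a curve over $\mathcal O$ whose generic fibre has generic moduli over $\mathbb Q$.

Consider the specialisation map on compactly supported cohomology, from the special fibre to the geometric generic fibre. For a smooth stack its transpose is a ring homomorphism on ordinary cohomology, which matches classes defined over $\mathcal O$.

We claim that it is bijective for the semistable stack of every $L$ and $\delta$, and argue by induction on $\dim L$. By (a), it is bijective in an arbitrarily long range of top degrees for a sufficiently large open finite union of strata in $\operatorname{Bun}_L^\delta$. By (b) and induction, it is bijective for each unstable stratum. The five lemma proves the claim.

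The assertions about $\nu$ and its kernel are thus reduced to the geometric generic curve over $\mathbb Q$. For this curve $\nu$ is surjective by (a). Its kernel is stable under geometric monodromy, which is Zariski dense in $Sp$.

It remains to consider (1.3). The group $H^2(\mathcal M)$ is spanned by those $f_j$ with $k_j=2$, one for each simple factor. If $G$ is almost simple, then $\eta$ is a nonzero multiple of this class, and we are done.

In general, $H^*(\mathcal M)$ is the tensor product of the corresponding rings for the simple factors of the adjoint group. It suffices to check this over $\mathbb C$, where pull-back is injective because the isogeny is finite, and surjective by (a). Write $\eta=\sum\eta_i$ and $n=\sum n_i$ accordingly. Then $\eta_i^{n_i+1}=0$ and $\eta^n\ne0$, so every $\eta_i$ is nonzero.

Define the centre of a homogeneous Jordan block to be the mean of its lowest and highest degrees. Proposition 2.3 says that all blocks of $\eta$ have centre at least $n$, and that $IH^*(M)$ is the sum of those with centre $n$. Centres add under tensor product, by the Clebsch–Gordan rule. So $IH^*(M)$ is the tensor product of the corresponding subspaces for the simple factors. ∎

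The same proof makes $Sp$ act on the cohomology of each semistable stack of $L$-bundles. The action is determined by the invariance of the characteristic classes of the universal bundle.

## 4. Proof of Theorem 2.

By a *tensor space* we mean an $Sp$-stable subspace $U$ of a finite direct sum of groups $H^i(J^l)$. Let $U_A$ be its subspace of algebraic classes. Every tensor space is an equivariant direct summand, and its dual is a tensor space by Poincaré duality. We call a linear map *algebraic* if it is induced by a $K$-linear combination of algebraic correspondences.

Every equivariant map of tensor spaces is algebraic. Indeed, it is given by invariant classes on powers of $J$. By the first fundamental theorem for the symplectic group, these are polynomials in invariants of degree 2. Those are spanned by pull-backs of $\theta$ under homomorphisms to $J$.

Choose a graded $Sp$-stable complement to $\ker\nu$. This makes each $H^j(\mathcal M)$ a tensor space. The projection to the complement is algebraic, so
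$$H^*(\mathcal M)_A=\nu\bigl(K[a_j,f_j]\otimes H_A^*(J^r)\bigr).$$
For $j\le2n$, the projective bundle formula makes $H^j(Y)$ a tensor space containing $H^j(\mathcal M)$.

The stack $\mathcal Y$ has a finite cover by a scheme ([EHKV] Thm 2.7). Taking a fibre product with $X$ and an alteration, we obtain a smooth irreducible projective variety $Z$, of dimension $n+e$, with surjections $u:Z\to X$ and $Z\to\mathcal Y$ over $M$. Let $v:Z\to Y$ be the induced map.

**Lemma 4.1.** *For $j\le2n$, both $v^*:H^j(Y)\to H^j(Z)$ and $v_*:H^j(Z)\to H^j(Y)$ are algebraic.*

*Proof.* There is a $G$-bundle on $C\times Z$. Its characteristic classes and their Künneth components are algebraic. Pull-back along $C^i\to J$, followed by a Künneth projector, identifies $H^i(J)$ with the alternating tensors in $H^1(C)^{\otimes i}$. Thus $v^*\nu$ is obtained from products of algebraic correspondences. The remaining generators of $H^j(Y)$ involve only Chern classes of line bundles, so $v^*$ is algebraic.

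Put $U=H^j(Y)$ and let $\zeta$ be ample on $Y$. By Hard Lefschetz, the pairing $\int_Yxx'\zeta^{n+e-j}$ defines an isomorphism $\kappa:U\to U^*$. The map $\kappa v_*$ is multiplication by $v^*\zeta^{n+e-j}$ followed by the transpose of $v^*$, so it is algebraic. Hence so is $\kappa=\kappa v_*v^*/\deg v$.

Every representation of $Sp$ is self-dual. Compose $\kappa$ with an equivariant isomorphism $U^*\to U$. The inverse of the resulting automorphism is a polynomial in it, so $\kappa^{-1}$ is algebraic. Therefore $v_*$ is algebraic. ∎

Now let $x'\in H^i_A(X)\cap PH^{2i}(X)$. The map $v_*u^*$ comes from a morphism $R\rho_*K\to Rf_*K$. By Proposition 2.3, its truncation is a morphism ${}^p\tau_{\le n}R\rho_*K\to IC$, which sends $1$ to $\deg v$. Hence $v_*u^*x'=(\deg v)\pi(x')$. Lemma 4.1 shows that $\pi(x')\in H^*(\mathcal M)_A$.

Conversely, let $x\in IH^{2i}(M)\cap H^*(\mathcal M)_A$, and let $h$ be ample on $Z$. The class $x'=u_*(h^ev^*x)$ is algebraic by Lemma 4.1. This operation comes from a morphism $IC\to R\rho_*K$, which must factor through ${}^p\tau_{\le n}$. So $x'\in PH^{2i}(X)$. The composite with $\pi$ is an endomorphism of $IC$, hence a scalar, and evaluation on $1$ shows that it is nonzero. Thus $x\in IH^i_A(M)$. This proves Theorem 2, for every choice of $X$. ∎

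**Corollary 4.2.** *If $k=\mathbb C$, the intersection pairing is nondegenerate on $IH_A^*(M)$.*

*Proof.* The class $\eta$ is $Sp$-invariant, so the Lefschetz decomposition respects $IH^*_A(M)$. Algebraic classes are rational of type $(i,i)$. On the primitive ones the Hodge–Riemann form is definite [CM]. ∎

## 5. Chains of Levi subgroups.

In this section $k=\mathbb C$ and $K=\mathbb Q$. For $L\in\mathcal L$, let $\mathcal M_L$ and $M_L$ be the stack and moduli space of semistable $L$-bundles of degree $d_L$. Then $\mathcal M_L$ is the stack of reductions to $L$ of bundles in $\mathcal M$, and the Levi subgroups outside $\mathcal L$ admit no such reductions. The group $N_G(L)/L$ acts on $\mathcal M_L$ over $\mathcal M$. The map $M_L\to M$ is finite, and a reduction is polystable exactly when the $G$-bundle is ([Ra], [Lu2]). Write $p_L:\mathcal M_L\to M$ for the natural map.

By Kinjo's theorem ([Kin] Thm 1.1), direct image to a good moduli space preserves purity and commutes with base change. So $Rp_{L*}\mathbb Q$ is a pure complex of Hodge modules. By Luna's slice theorem [Lu1], the fibre of $\mathcal M_L\to M_L$ at a polystable bundle $E$ is the quotient of a cone by $\operatorname{Aut}E$. The stalk there is therefore $H^*(B\operatorname{Aut}E)$.

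Let $\delta_L\in H^*(BT)$ be the $(g-1)$-th power of the product of the positive roots which are not roots of $L$. The line it spans is stable under the normaliser of $L$ in $W$, and $W_L$ acts trivially on it. For a chain $\sigma=(L_0\subsetneq\dots\subsetneq L_l=G)$ in $\mathcal L$, with stabiliser $W_\sigma\subseteq W$, put $|\sigma|=l$ and
$$\mathcal K_\sigma=\bigl(Rp_{L_0*}\mathbb Q\otimes\mathbb Q\delta_{L_0}\bigr)^{W_\sigma}.$$
Here the line $\mathbb Q\delta_{L_0}$ carries its cohomological degree and weight.

**Proposition 5.1.** *As $\sigma$ runs over the chains up to conjugacy by $W$,*
$$IC\oplus\bigoplus_{|\sigma|\text{ odd}}\mathcal K_\sigma\;\cong\bigoplus_{|\sigma|\text{ even}}\mathcal K_\sigma .$$

*Proof.* We first compute the stalks at a polystable bundle $E$. Let $\Gamma=\operatorname{Aut}E$, let $S$, $s$ and $b$ be as in §2, and let $\mathfrak s=X_*(S)_{\mathbb Q}$. A *flat* is an intersection of kernels of weights of $S$ in $\mathfrak g$; both $\mathfrak s$ and $0$ are flats. For a flat $F$, let $\delta_F$ be the $(g-1)$-th power of the product of the weights not vanishing on $F$, counted with multiplicity and taken one from each opposite pair.

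A reduction of $E$ to $L$ embeds the connected centre of $L$ in $\Gamma$. A chain of reductions thus gives a chain of subtori of $\Gamma$. This can be conjugated into $S$, uniquely up to $N_\Gamma(S)$, and the chains so obtained are exactly the chains of flats ending in $0$. The stabiliser in $\Gamma$ of such a chain is reductive with maximal torus $S$. Consequently the stalk of $\bigoplus_{|\sigma|=l}\mathcal K_\sigma$ is the space of $N_\Gamma(S)$-invariants in
$$D_l=\bigoplus_{F_0\supsetneq\dots\supsetneq F_l=0}\delta_{F_0}\operatorname{Sym}\mathfrak s^*.$$
The sign characters on $\delta_{L_0}$ and $\delta_{F_0}$ agree. Both count, with multiplicity $g-1$, the root spaces of the unipotent radical of a parabolic with Levi factor $L_0$ which are sent into the opposite radical.

If $F\supseteq F'$, then $\delta_{F'}$ divides $\delta_F$. So the alternating sum of the omissions of the nonzero flats makes $D_\bullet$ a complex of free modules. (Complexes of this kind appear in [PS].)

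We claim that it is exact away from the origin. Localise at $z\ne0$ in $\mathfrak s_{\mathbb C}$, and let $F_z$ be the smallest flat containing $z$. Only the weights vanishing at $z$ are nonunits, so $\delta_F$ and $\delta_{F\vee F_z}$ generate the same ideal. The usual prism homotopy for $F\subseteq F\vee F_z$ therefore retracts the complex onto the chains whose nonzero members contain $F_z$. That subcomplex is a cone, because $F_z$ is the least such flat and $\delta_{F_z}$ is a unit. This proves the claim.

Hence $D_\bullet$ has finite dimensional homology. Let $\phi$ be an automorphism of $\mathfrak s$ preserving the weights with their multiplicities; it has finite order. Its graded alternating trace on $D_\bullet$ is then a polynomial in the grading variable $y$. It is also a sum of terms $\pm y^{\deg\delta_F}/\det(1-y^2\phi)$. Its degree is therefore at most
$$(g-1)(\dim G-b)-2s.\tag{5.1}$$

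Now let $V\subseteq M$ be closed and irreducible. Over a dense open subset of $V$, the polystable bundles form, étale locally, a family with constant automorphism group [Lu1]. Our description of the stalks is natural in $(E,S)$. So monodromy acts through automorphisms $\phi$ as above, and its traces on the invariants are averages of traces of such automorphisms. Combining (5.1) with the first inequality of Lemma 2.1, we obtain
$$\sum_\sigma(-1)^{|\sigma|}[\mathcal H^j\mathcal K_\sigma]=0\quad\text{generically on }V,\text{ whenever } j+\dim V>n.\tag{5.2}$$
These sheaves have finite monodromy and are of Tate type and weight $j$. Thus (5.2) also holds for variations of Hodge structure.

Finally, expand $\sum(-1)^{|\sigma|}[\mathcal K_\sigma]-[IC]$ in shifted simple Hodge modules $IC_V(\mathbb V)[-j]$. Every term has $j+\dim V>n$. For $|\sigma|=0$ this is Proposition 2.3. For $|\sigma|>0$, the same proposition for $L_0$ puts $\mathcal K_\sigma$ in perverse degrees at least
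$$(g-1)\dim L_0+\dim Z(L_0)+\deg\delta_{L_0}=n+\dim Z(L_0)>n.$$
If some coefficient is nonzero, choose such a term with $V$ maximal. The virtual sheaf $\mathcal H^j$ is then generically nonzero on $V$. This contradicts (5.2) and the support condition for $IC$. So all coefficients vanish. ∎

## 6. Proof of Theorem 1.

We compute the graded character of $Sp$ on $IH^*(M)$. By Proposition 3.1, we may do so for a very general complex curve. Its Hodge group is $Sp$, so all morphisms of Hodge structures are equivariant. For $\gamma\in Sp$, write
$$\operatorname{ch}_w(U)=\sum_j\operatorname{tr}(w\gamma\,|\,U^j)\,t^{j/2}.$$

Take cohomology in Proposition 5.1, and compute the invariants by averaging over $W$. Each coset of $W_L$ in its normaliser has a unique element $w$ with $w\Delta_L=\Delta_L$. This element acts on $\delta_L$ by $(\det w)^{g-1}$. Hence
$$\operatorname{ch}_1\bigl(IH^*(M)\bigr)=\sum_{L,w}\frac{|W_L|}{|W|}\,\mu_w(L)\,(t^{n_{\Delta_L}}\det w)^{g-1}\operatorname{ch}_w\bigl(H^*(\mathcal M_L)\bigr).\tag{6.1}$$

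Fix $L$ and $w$. We evaluate the last factor by the method of Laumon and Rapoport [LR]. In what follows, all subsets of $\Delta_L$ and all degrees are $w$-invariant. Let $L_I$ be the Levi subgroup defined by $I\subseteq\Delta_L$. For $\delta\in\pi_1(L_I)$, let $S_I^\delta$ and $B_I$ be the values of $\operatorname{ch}_w$ on the cohomology of the semistable stack and of the whole stack. By (a) of §3,
$$B_I=\frac{\prod_j\det\bigl(1+\epsilon_jt^{m_j-\frac12}\gamma\bigr)}{\prod_j(1-\epsilon_jt^{m_j})\prod_{m_j>1}(1-\epsilon_jt^{m_j-1})}.\tag{6.2}$$

We evaluate roots and weights on $\delta$ through its slope, a rational central cocharacter of $L_I$. The Harder–Narasimhan stratification is perfect, and only the strata fixed by $w$ contribute to the trace. So, for each $\delta'\in\pi_1(L_{I'})$,
$$B_{I'}=\sum_{I\subseteq I'}\ \sum_{\delta}t^{c(I,I',\delta)}S_I^\delta.\tag{6.3}$$
Here $\delta$ runs over the lifts of $\delta'$ with $\langle\alpha,\delta\rangle>0$ for $\alpha\in I'\setminus I$. The codimension $c(I,I',\delta)$ is the sum of $g-1+\langle\beta,\delta\rangle$ over the positive roots $\beta$ of $L_{I'}$ which are not roots of $L_I$. It is additive along chains of subsets.

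Langlands' lemma [LR], applied to the restricted root system on the fixed space of $w$, says the following. Given $I$ and $\delta$, sum $(-1)^{|(\Delta_L\setminus I')/w|}$ over those $I'\supseteq I$ for which $\langle\alpha,\delta\rangle>0$ on $I'\setminus I$ and $\langle\varpi_\alpha,\delta\rangle>0$ on $\Delta_L\setminus I'$. The result is $1$ if $I=\Delta_L$, and $0$ otherwise. Substitution of (6.3) therefore verifies that
$$S_{\Delta_L}^{d_L}=\sum_I(-1)^{|(\Delta_L\setminus I)/w|}B_I\sum_\delta t^{c(I,\Delta_L,\delta)},$$
where $\delta$ now runs over the lifts of $d_L$ with $\langle\varpi_\alpha,\delta\rangle>0$ for all $\alpha\notin I$.

Such a lift is specified by one number $y_O=\langle\varpi_\alpha,\delta\rangle\in x_O+\mathbb Z_{\ge0}$ for each orbit $O$, and
$$c(I,\Delta_L,\delta)=(g-1)(n_I-n_{\Delta_L})+\sum_Oh_Oy_O.$$
Summing the geometric series gives
$$\operatorname{ch}_w\bigl(H^*(\mathcal M_L)\bigr)=\sum_It^{(g-1)(n_I-n_{\Delta_L})}B_I\prod_O\frac{t^{h_Ox_O}}{t^{h_O}-1}.\tag{6.4}$$

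Return now to an arbitrary curve over $k$. Equivariant maps of tensor spaces are algebraic, so $\dim U_A$ depends only on the representation $U$ and is additive. It thus extends to a linear functional on characters. This functional sends $\prod_j\det(1+x_j\gamma)$ to $A(x_1,\dots,x_r)$. By Theorem 2, it sends $\operatorname{ch}_1(IH^*(M))$ to $IP_A(M;t)$. Applying it to (6.1), (6.2) and (6.4) proves Theorem 1. Setting $\gamma=1$ instead gives the intersection Betti numbers. ∎

## 7. Particular curves.

The identification of $IH^j(M)$ with a tensor space is given by $\nu$. It is therefore compatible with Hodge structures, and with Galois actions after a finite extension of the field of definition. Theorem 2 then gives

**Corollary 7.1.** *If $k=\mathbb C$ and the Hodge conjecture holds for $J^r$, then every Hodge class in $IH^*(M)$ is algebraic. If $k$ is the algebraic closure of a finite field and the Tate conjecture holds for $J^r$, then every Tate class in $IH^*(M)$ is algebraic.*

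The first hypothesis holds for very general curves, whose Hodge classes are the $Sp$-invariants. It also holds for every curve of genus 2 or 3, since the Hodge ring of any power of an abelian variety of dimension at most 3 is generated by divisors [MZ]. In these cases the conclusion holds for all $G$ and $d$.

For a very general complex curve, $A$ is the average of $\prod\det(1+x_j\gamma)$ over the compact symplectic group. This is (see [BG])
$$A(x_1,\dots,x_r)=\sum_{\varepsilon\in\{\pm1\}^r}\ \prod_jx_j^{g(1-\varepsilon_j)}\prod_{i\le j}\frac1{1-x_i^{\varepsilon_i}x_j^{\varepsilon_j}}.$$
Theorem 1 then involves only $g$, $d$ and the root datum.

## 8. Fundamental classes.

Here $k=\mathbb C$ and $K=\mathbb Q$. Let $Z_L$ be the connected centre of $L\in\mathcal L$. Twisting by $Z_L$-torsors gives a map $BZ_L\times\mathcal M_L\to\mathcal M$ over $M$. Pulling back, and discarding $H^0(BZ_L)$, we obtain
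$$\partial_L:H^*(\mathcal M)\to H^{>0}(BZ_L)\otimes H^*(\mathcal M_L).$$
This is $Sp$-equivariant, because characteristic classes pull back to polynomials in characteristic classes and classes on $BZ_L$. Let $\overline H^*\subseteq IH^*(M)$ be the image of $H^*(M)$ in $H^*(\mathcal M)$.

**Lemma 8.1.** *$\overline H^*=\bigcap_L\ker\partial_L$. In particular each $\overline H^j$ is a tensor space.*

*Proof.* Let $\mathcal C$ be the cone of $\mathbb Q_M\to Rp_*\mathbb Q$. The maps $\partial_L$ factor through a morphism
$$\mathcal C\to\bigoplus_LH^{>0}(BZ_L)\otimes Rp_{L*}\mathbb Q .$$
This is injective on stalks. Indeed, the stalk of $\mathcal C$ is $H^{>0}(B\Gamma)$, which injects into $H^{>0}(BS)$, and $S=Z_L$ when $L$ is the centraliser of $S$.

Its cone $\mathcal C'$ thus has stalks of weight $j$ in degree $j$. Since $M$ is projective, $H^{j-1}(M,\mathcal C')$ has weights less than $j$ [Sa]. The common kernel of the $\partial_L$ in degree $j$ is pure of weight $j$, and its image in $H^j(M,\mathcal C)$ comes from $H^{j-1}(M,\mathcal C')$. That image is therefore zero, so the kernel comes from $H^j(M)$. The other inclusion is clear. ∎

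**Proposition 8.2.** *The space $H^A_i(M)$ is the image of $IH_A^{n-i}(M)$, and evaluation identifies it with the dual of*
$$\overline H^{2i}_A=\bigl\{x\in H^{2i}(\mathcal M)_A:\ \partial_Lx=0\text{ for all }L\in\mathcal L\bigr\}.$$

*Proof.* Every class in $H_i^A(M)$ is the image of a rational cycle on the variety $Z$ of §4. It therefore defines a functional on $\overline H^{2i}$, and is determined by it. This functional is algebraic by Lemma 4.1. As $\overline H^{2i}$ is a self-dual representation, we get $\dim H_i^A(M)\le\dim\overline H_A^{2i}$.

The morphisms from $IC$ to the shifted dualising complex $\omega_M[-2n]$ form a line, dual to $IH^{2n}(M)$. So the canonical map from intersection cohomology to homology is proportional to the map sending $x$ to the push-forward of $h^ev^*x$ from $Z$. It therefore takes $IH_A^{n-i}(M)$ into $H_i^A(M)$.

The composite
$$IH_A^{n-i}(M)\to H_i^A(M)\to\bigl(\overline H_A^{2i}\bigr)^*$$
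is given by the intersection pairing, and is surjective by Corollary 4.2. With the dimension bound, this proves both assertions. ∎

To finish the proof of Theorem 3, let $G=SL_2$. Then $H^*(\mathcal M_T)=H^*(J)[z]$, with $z$ of degree 2. By Lemma 8.1, $\overline H^*$ consists of the classes whose restriction to $\mathcal M_T$ does not involve $z$.

The class $c_2$ restricts to $-(z+\phi)^2$, where $\phi\in H^1(C)\otimes H^1(J)$ is the Poincaré class. So the image of restriction is generated by $z^2$, $zH^1(J)$ and $\theta$. By the Lefschetz decomposition of $H^*(J)$, it is
$$\bigoplus_{j\le g}z^jH^j_{\rm prim}(J)\otimes\mathbb Q[\theta]/(\theta^{g-j+1})\otimes\mathbb Q[z^2].\tag{8.1}$$
The part not involving $z$ is $\mathbb Q[\theta]/(\theta^{g+1})$.

Write $P(t)=P_A(J;t)$. Then $\Pi=P-Q$ counts the primitive algebraic classes on $J$. By (6.4) and (8.1), the algebraic Poincaré series of $H^*(\mathcal M)$ and of its image are respectively
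$$\frac{P(t^3)-t^{g+1}P(t)}{(1-t)(1-t^2)}\qquad\text{and}\qquad\frac{\Pi(t^3)-t^{g+1}\Pi(t)}{(1-t)(1-t^2)}.$$
The series of $\overline H^*_A$ is their difference plus $1+t+\dots+t^g$. By Proposition 8.2, this is the formula of Theorem 3. ∎

## References.

**[AB]** M.F. Atiyah & R. Bott, The Yang–Mills equations over Riemann surfaces, *Phil. Trans. Roy. Soc. A* **308** (1983) 523–615

**[Ar]** D. Arapura, Motivation for Hodge cycles, *Adv. Math.* **207** (2006) 762–781

**[BBD]** A. Beilinson, J. Bernstein & P. Deligne, Faisceaux pervers, *Astérisque* **100** (1982)

**[BDIKP]** C. Bu, B. Davison, A. Ibáñez Núñez, T. Kinjo & T. Pădurariu, Cohomology of symmetric stacks, arXiv:2502.04253

**[Be]** K. Behrend, *The Lefschetz trace formula for the moduli stack of principal bundles*, thesis, Berkeley (1991)

**[BG]** D. Bump & A. Gamburd, On the averages of characteristic polynomials from classical groups, *Comm. Math. Phys.* **265** (2006) 227–274

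**[BKN]** V. Balaji, A.D. King & P.E. Newstead, Algebraic cohomology of the moduli space of rank 2 vector bundles on a curve, arXiv:alg-geom/9502019

**[CLM]** S. Cappell, R. Lee & E. Miller, The action of the Torelli group on the homology of representation spaces is nontrivial, *Topology* **39** (2000) 851–871

**[CM]** M.A. de Cataldo & L. Migliorini, The Hodge theory of algebraic maps, *Ann. Sci. École Norm. Sup.* **38** (2005) 693–750

**[dB]** S. del Baño, On the Chow motive of some moduli spaces, *J. Reine Angew. Math.* **532** (2001) 105–132

**[EHKV]** D. Edidin, B. Hassett, A. Kresch & A. Vistoli, Brauer groups and quotient stacks, *Amer. J. Math.* **123** (2001) 761–777

**[FHP]** L. Fu, V. Hoskins & S. Pepin Lehalleur, Motives of moduli spaces of bundles on curves via variation of stability and flips, arXiv:2011.14872

**[FYZ]** T. Feng, Z. Yun & W. Zhang, Arithmetic volumes of moduli stacks of Shtukas, arXiv:2601.18557

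**[GLSS]** T. Gómez, A. Langer, A. Schmitt & I. Sols, Moduli spaces for principal bundles in arbitrary characteristic, *Adv. Math.* **219** (2008) 1177–1245

**[He]** J. Heinloth, Semistable reduction for $G$-bundles on curves, *J. Algebraic Geom.* **17** (2008) 167–183; Addendum, **19** (2010) 193–197

**[HS]** J. Heinloth & A. Schmitt, The cohomology rings of moduli stacks of principal bundles over curves, *Doc. Math.* **15** (2010) 423–488

**[Kie]** Y.-H. Kiem, Intersection cohomology of quotients of nonsingular varieties, *Invent. Math.* **155** (2004) 163–202

**[Kin]** T. Kinjo, Decomposition theorem for good moduli morphisms, arXiv:2407.06160

**[Kir]** F. Kirwan, On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface, *Proc. London Math. Soc.* **53** (1986) 237–266

**[LR]** G. Laumon & M. Rapoport, The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve, *Internat. J. Math.* **7** (1996) 29–45

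**[Lu1]** D. Luna, Slices étales, *Mém. Soc. Math. France* **33** (1973) 81–105

**[Lu2]** D. Luna, Adhérences d'orbite et invariants, *Invent. Math.* **29** (1975) 231–238

**[MeR]** S. Meinhardt & M. Reineke, Donaldson–Thomas invariants versus intersection cohomology of quiver moduli, arXiv:1411.4062

**[MFK]** D. Mumford, J. Fogarty & F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer (1994)

**[MoR]** S. Mozgovoy & M. Reineke, Intersection cohomology of moduli spaces of vector bundles over curves, arXiv:1512.04076

**[MZ]** B. Moonen & Yu. Zarhin, Hodge classes on abelian varieties of low dimension, *Math. Ann.* **315** (1999) 711–733

**[Ol]** M. Olsson, Fujiwara's theorem for equivariant correspondences, *J. Algebraic Geom.* **24** (2015) 401–497

**[Ra]** A. Ramanathan, Moduli for principal bundles over algebraic curves I, II, *Proc. Indian Acad. Sci. Math. Sci.* **106** (1996) 301–328, 421–449

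**[Sa]** M. Saito, Mixed Hodge modules, *Publ. RIMS* **26** (1990) 221–333
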